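# Dynamics of Birational Automorphisms of Calabi–Yau Manifolds: Herman Rings

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** Let $X$ be a Calabi–Yau manifold of dimension $n$. By this we mean a simply connected projective manifold with a nowhere vanishing holomorphic $n$-form $\Omega$ and no nonzero holomorphic $p$-forms for $0<p<n$. A birational automorphism $f$ of $X$ is an isomorphism in codimension one. It preserves the probability measure $\mathrm{vol}$ proportional to $|\Omega|^2$. Its first dynamical degree $\lambda(f)$ is the spectral radius of $f^*$ on $Pic(X)$. We say that $f$ is *primitive* if it preserves no dominant rational map $X\dashrightarrow B$ with $0<\dim B<n$.

The Fatou set of $f$ consists of the points near which all iterates $f^m$, $m\in\mathbf Z$, are holomorphic and form a normal family. A *Herman ring* with rotation vector $\alpha\in\mathbf R^n$ is an invariant domain on which $f$ is holomorphically conjugate to the rotation
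$$(z_1,\dots,z_n)\mapsto(e^{2\pi i\alpha_1}z_1,\dots,e^{2\pi i\alpha_n}z_n)$$
of a Reinhardt domain in $(\mathbf C^*)^n$, where $1,\alpha_1,\dots,\alpha_n$ are rationally independent. A ring lies in the Fatou set. We do not require it to be a whole Fatou component.

Let us recall what is known for $n=2$. McMullen [M] found Siegel disks on non-projective K3 surfaces and showed that projective ones have no non-resonant Siegel disks. He asked whether the Fatou set can be nonempty when the surface is projective and $\lambda(f)>1$, and Cantat repeated the question in [C]. Moncet [Mo] found Herman rings for birational maps of rational surfaces. The question was recently answered by Cao [Ca], who constructed a Herman ring on a projective K3 surface.

Products and Hilbert schemes of Cao's surface give examples of higher dimension, but these are not Calabi–Yau in the sense above. For $n\ge3$ there are many birational automorphisms with $\lambda(f)>1$ (Cantat and Oguiso [CO]), and Oguiso [O1, O2] has given criteria for primitivity and for the existence of Zariski dense orbits. As far as we know, it has remained open whether a primitive one can have a nonempty Fatou set.

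We show that this happens in every dimension $n\ge3$, and that the Fatou set can carry almost all of the volume. Set $N=n+1$, and let $X\subset(\mathbf P^1)^N$ be a smooth hypersurface of degree $(2,\dots,2)$. Forgetting the $j$th coordinate is a map of degree two on $X$. We let $\sigma_j$ be its deck involution and set
$$f=\sigma_N\circ\cdots\circ\sigma_1.\tag{0.1}$$

**Theorem A.** *Let $n\ge3$, and let $\alpha\in\mathbf R^n$ be Diophantine. There is a smooth hypersurface $X\subset(\mathbf P^1)^{n+1}$ of degree $(2,\dots,2)$ such that $\lambda(f)>1$, every iterate $f^m$, $m\ge1$, is primitive, and $f^2$ has a Herman ring with rotation vector $\alpha$. The ring lies in the Fatou set of $f$.*

Thus $f$ has no dense orbit, its periodic points are not dense, and $\mathrm{vol}$ is not ergodic. On the other hand, every orbit in the ring is Zariski dense, because its closure contains a totally real $n$-torus.

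The construction applies to many maps at once. Let $V=\{\pm1\}^N$. A word $g=\sigma_{j_L}\circ\cdots\circ\sigma_{j_1}$ is *even* if each letter occurs an even number of times. An even word and a point $v\in V$ determine a closed path $v=v_0,v_1,\dots,v_L=v$, in which $v_m$ is obtained from $v_{m-1}$ by changing the sign of the $j_m$th entry. We define $M_{g,v}:\mathbf C^V\to\mathbf C^n$ by
$$(M_{g,v}\,\xi)_i=\sum_{m:\ j_m=i}(\xi_{v_m}-\xi_{v_{m-1}}),\qquad 1\le i\le n.\tag{0.2}$$
An even word is *nondegenerate* if $M_{g,v}$ is onto for every $v$. By Lemma 4.2, $f^2$ is nondegenerate.

**Theorem B.** *Let $n\ge3$ and $\eta>0$, and let $g_1,\dots,g_s$ be nondegenerate words. There is a smooth hypersurface $X\subset(\mathbf P^1)^{n+1}$ of degree $(2,\dots,2)$ on which each $g_i$ has $2^{n+1}$ disjoint Herman rings of total volume greater than $1-\eta$. Further, $X$ may be chosen outside any given countable union of proper subvarieties of the space of such hypersurfaces.*

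As a consequence, a subgroup of finite index in $Bir(X)$ can be generated by maps whose Fatou sets have almost full volume (Corollary 5.2). Our maps are birational and not biregular. Our rings contain no periodic points, and we do not show that $X$ can be defined over a number field.

We follow Cao [Ca] in perturbing a singular variety on which the dynamics is an explicit rotation, and in removing the correction term of a KAM theorem by moving parameters. Degenerations were used earlier in K3 dynamics by Filip [F] and by Filip and Tosatti [FT]. Cao's tori are the real locus of his surface. Ours collapse to the torus-fixed points of $(\mathbf P^1)^N$, where the involutions extend holomorphically to the ambient space. This works in any dimension, and it gives rings whose size is unbounded as $X$ degenerates. The rotation vectors of all words at all of these points are integer combinations of $2^N$ holomorphic functions of the parameters. This is what allows us to treat them simultaneously.

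The plan is as follows. In §1 we prove a linearization theorem whose constants do not depend on the size of the domain. In §2 we introduce the hypersurfaces and prove the algebraic part of Theorem A. In §3 we study the maps near the torus-fixed points. The rings are constructed in §4, which completes the proof of Theorem A. In §5 we estimate their volume and prove Theorem B.

**§1. Rotations of Reinhardt domains.** We use the maximum norm on $\mathbf C^n$, and $|k|=\sum|k_i|$ for $k\in\mathbf Z^n$. We write $\alpha\in DC(\gamma,\tau)$ if
$$|e^{2\pi ik\cdot\alpha}-1|\ge\gamma|k|^{-\tau}\qquad\text{for all }k\in\mathbf Z^n-\{0\}.$$
A vector is *Diophantine* if this holds for some $\gamma,\tau>0$. Almost every vector satisfies it with $\tau=n+1$ and some $\gamma$.

Let $B\subset\mathbf R^n$ be a bounded convex open set. Let $B_s$ be the set of points $y$ such that the closed cube of radius $s$ about $y$ lies in $B$. We assume $B_2\ne\emptyset$ and put
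$$A_s=\{\theta\in\mathbf C^n/\mathbf Z^n:\ \mathrm{Im}\,\theta\in B_s\}.$$
In the coordinates $z_i=e^{2\pi i\theta_i}$ this is a Reinhardt domain. We let $\|\cdot\|_s$ be the supremum norm on $A_s$, and $[\phi]$ the constant Fourier coefficient of a holomorphic function $\phi$. No constant in this section depends on $B$.

**Lemma 1.1.** *Let $\alpha\in DC(\gamma,\tau)$, $b=\tau+n$ and $0<d\le1$. If $\phi$ is holomorphic on $A_s$ and $[\phi]=0$, then the equation $w(\theta)-w(\theta+\alpha)=\phi(\theta)$ has a holomorphic solution with $\|w\|_{s+d}\le Cd^{-b}\|\phi\|_s$. Here $C=C(n,\gamma,\tau)$.*

*Proof.* Write $\phi=\sum\phi_ke^{2\pi ik\cdot\theta}$, and let $\theta\in A_{s+d}$. We estimate $\phi_k$ on the real torus with imaginary part $\mathrm{Im}\,\theta-d\,\mathrm{sign}(k)$. This gives
$$|\phi_ke^{2\pi ik\cdot\theta}|\le e^{-2\pi d|k|}\|\phi\|_s.$$
Now divide the $k$th term by $1-e^{2\pi ik\cdot\alpha}$ and sum. ∎

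The next statement is a version of the theorem of Arnold [A] (see also the Annex of [H]). We need it for complex perturbations and uniformly in $B$, so we include the proof, which is the usual Newton scheme (compare [Z]).

**Proposition 1.2.** *Given $n,\gamma,\tau$ and $\rho>0$, there is $\delta>0$ with the following property. Let $\alpha\in DC(\gamma,\tau)$. Let $p:A_0\times\{\mu\in\mathbf C^n:|\mu|<\rho\}\to\mathbf C^n$ be holomorphic with $|p|\le\delta$, and set*
$$G_\mu(\theta)=\theta+\alpha+\mu+p(\theta,\mu).$$
*Then there are $\mu$ with $|\mu|\le\rho/2$ and a holomorphic map $h:A_1\to\mathbf C^n$ such that $K=id+h$ satisfies*
$$\mu+p(K(\theta),\mu)=h(\theta+\alpha)-h(\theta).\tag{1.1}$$
*In particular $G_\mu(K(\theta))=K(\theta+\alpha)$. The map $K$ is injective, and $A_2\subset K(A_1)\subset A_0$.*

*Proof.* Constants $C$ depend only on $n,\gamma,\tau,\rho$. By the Cauchy estimates, the first and second derivatives of $p$ are bounded by $C\delta$ on $A_{1/4}\times\{|\mu|\le3\rho/4\}$.

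Suppose that we have $K=id+h$ on $A_s$, $\frac12\le s<1$, and $\mu$, with
$$\|h\|_s\le\tfrac1{10},\qquad\|Dh\|_s\le\tfrac1{10},\qquad|\mu|\le\rho/2.\tag{1.2}$$
Define
$$e=G_\mu\circ K-K(\cdot+\alpha),\qquad R=DK(\cdot+\alpha)^{-1},\qquad S=I+\partial_\mu p(K,\mu).$$
If $\delta$ is small, then $\|RS-I\|_s\le\frac12$, so $[RS]$ is invertible. Put $\nu=-[RS]^{-1}[Re]$, where $Re$ is the product of $R$ and $e$. By Lemma 1.1 we may solve
$$w-w(\cdot+\alpha)=-R(e+S\nu),$$
and we have $|\nu|\le C\|e\|_s$ and $\|w\|_{s+d}\le Cd^{-b}\|e\|_s$.

Set $K^+=K+DK\cdot w$ and $\mu^+=\mu+\nu$. Differentiating the definition of $e$ gives
$$DG_\mu(K)\,DK=DK(\cdot+\alpha)+De.$$
Hence the new error is
$$e^+=e+S\nu+DK(\cdot+\alpha)\bigl(w-w(\cdot+\alpha)\bigr)+De\cdot w+O(|w|^2+|\nu|^2).$$
The first three terms cancel. Provided $d^{-b}\|e\|_s$ is small, we obtain
$$\|e^+\|_{s+2d}\le Cd^{-2b}\|e\|_s^2,$$
$$|\nu|+\|K^+-K\|_{s+2d}+\|DK^+-DK\|_{s+2d}\le Cd^{-b-1}\|e\|_s.$$

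We start from $K=id$, $\mu=0$, $s_0=\frac12$, and iterate with $d_m=2^{-m-3}$ and $s_{m+1}=s_m+2d_m$. Then $s_m\uparrow1$. The norms $E_m$ of the errors satisfy $E_0\le\delta$ and $E_{m+1}\le C4^{bm}E_m^2$. So $F_m=C4^{b(m+1)}E_m$ satisfies $F_{m+1}\le F_m^2$. It follows that $\sum d_m^{-b-1}E_m$ is as small as we wish if $\delta$ is small. Therefore (1.2) holds at every step, and the iteration converges on $A_1$ to a solution of (1.1).

The lift of $K$ to the convex tube over $B_1$ is injective, because $\|Dh\|_1<1$. It commutes with $\mathbf Z^n$, so $K$ is injective. Finally, if $\theta'\in A_2$, then $\theta\mapsto\theta'-h(\theta)$ is a contraction of the closed polydisk of radius $\frac12$ about a lift of $\theta'$. Its fixed point is a preimage of $\theta'$. ∎

For real volume preserving maps of the torus, it is classical that the mean displacement determines the rotation vector. The same holds for a holomorphic volume form. Let $T\subset A_1$ be any torus $\{\mathrm{Im}\,\theta=\text{const}\}$.

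**Proposition 1.3.** *Let $\mu$ be given by Proposition 1.2. Suppose that $\Omega$ is a nowhere vanishing holomorphic $n$-form on $A_0$, and $G_\mu^*\Omega=\Omega$ on $K(A_1)$. If $\int_Tp(\cdot,\mu)\,\Omega=0$, then $\mu=0$.*

*Proof.* The form $K^*\Omega$ is invariant under translation by $\alpha$. By its Fourier expansion, it equals $\kappa\,d\theta_1\wedge\cdots\wedge d\theta_n$ for a constant $\kappa\ne0$. Holomorphic $n$-forms are closed, and $K(T)$ is homologous to $T$. So $\int_T\Omega=\kappa$, and by (1.1)
$$\kappa\mu=\int_T(\mu+p)\,\Omega=\kappa\,[\,h(\cdot+\alpha)-h\,]=0.\qquad∎$$

**§2. The hypersurfaces and their involutions.** From now on $n\ge3$. Let $x_1,\dots,x_N$ be the coordinates on $P=(\mathbf P^1)^N$. We consider Laurent polynomials
$$Q=Q_c=\sum_kc_k\,x^{-k},\qquad k\in\{-1,0,1\}^N-\{0\}.$$
We call $c_v$, $v\in V$, the *vertex coefficients*, and write $c'$ for the list of the others. For $\epsilon\ne0$ we let $X=X_{c,\epsilon}$ be the hypersurface of degree $(2,\dots,2)$ defined by $\epsilon Q_c=1$.

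Each $v\in V$ gives a chart $\mathbf C^N\subset P$ with coordinates $y_j=x_j^{v_j}$. Its origin $o_v$ is a fixed point of the torus $(\mathbf C^*)^N$. The function $q_v=y_1\cdots y_NQ$ is a polynomial in $y$, with $q_v(0)=c_v$. In this chart
$$X=\{y_1\cdots y_N=\epsilon q_v(y)\}.\tag{2.1}$$
We let $\Omega$ be the residue along $X$ of
$$\Theta=\frac{d\log x_1\wedge\cdots\wedge d\log x_N}{1-\epsilon Q}=\pm\frac{dy_1\wedge\cdots\wedge dy_N}{y_1\cdots y_N-\epsilon q_v}.\tag{2.2}$$

Write $Q=a_j^+x_j^{-1}+a_j^0+a_j^-x_j$, where the coefficients do not involve $x_j$. The map
$$\sigma_j:\ x_j\mapsto\frac{a_j^+}{a_j^-\,x_j},\qquad x_i\mapsto x_i\quad(i\ne j)\tag{2.3}$$
is a birational involution of $P$. It does not depend on $\epsilon$, and it satisfies $Q\circ\sigma_j=Q$ and $\sigma_j^*\Theta=-\Theta$. Its restriction to $X$ is the deck involution of §0, and $\sigma_j^*\Omega=-\Omega$.

A *face* of $P$ is the subvariety obtained by setting one or more of the coordinates equal to $0$ or $\infty$. Let $D_c$ be the divisor defined by $q_v=0$ in each chart. By (2.1), $X$ and $D_c$ have the same intersection with every face. We say that $c$ is *good* if:

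(G1) $c_v\ne0$ for all $v\in V$;

(G2) $D_c$ cuts out a smooth divisor on each face of positive dimension;

(G3) $D_c$ contains no line parallel to a coordinate axis inside a face of dimension 3.

Conditions (G1) and (G2) are nondegeneracy conditions in the sense of Khovanskii [Kh]. Since faces are compact, all three conditions are open.

**Lemma 2.1.** *For any nonzero values of the vertex coefficients, a generic choice of $c'$ makes $c$ good.*

*Proof.* For (G2), it suffices that $q_v$ have no critical zero on any of the sets
$$\{y_i=0\text{ for }i\in I,\ \ y_j\ne0\text{ for }j\notin I\},\qquad\emptyset\ne I\ne\{1,\dots,N\}.$$
On such a set we have $q_v/\prod_{j\notin I}y_j=c_k+R$. Here $k_i=v_i$ for $i\in I$ and $k_j=0$ otherwise, and $R$ does not involve $c_k$. The coefficient $c_k$ belongs to $c'$, and $R$ has finitely many critical values. So (G2) holds generically.

Now consider a face $\mathbf P^1\times(\mathbf P^1)^2$ whose first coordinate is $x_j$. On it, $D_c$ is given by $u^++u^0x_j+u^-x_j^2=0$, where $u^+,u^0,u^-$ are forms of degree $(2,2)$. By (G2), $u^+$ and $u^-$ define smooth, hence irreducible, curves. For generic $c'$ these curves are distinct, so they meet in a finite set. All coefficients of $u^0$ belong to $c'$, so generically $u^0$ has no zero in this set. This gives (G3). ∎

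**Lemma 2.2.** *Let $c^0$ be good, and let $a\in P$ have exactly $k\ge1$ coordinates equal to $0$ or $\infty$. For $c$ near $c^0$ there are coordinates $u_1,\dots,u_N$ on a fixed neighborhood of $a$, depending holomorphically on $c$, with $|u_j|<1$, in which*
$$X=\{F=0\},\qquad\Theta=\phi\,\frac{du_1\wedge\cdots\wedge du_N}{F}.$$
*Here $\phi$ is a bounded nowhere vanishing function which does not depend on $\epsilon$, and either*

*(i) $F=u_1\cdots u_k-\epsilon$, or*

*(ii) $k<N$ and $F=u_1\cdots u_k-\epsilon u_N$.*

*Proof.* Choose a chart containing $a$, and renumber so that $y_1,\dots,y_k$ are the coordinates which vanish at $a$. Put $\tilde q=q_v/(y_{k+1}\cdots y_N)$, so that $X=\{y_1\cdots y_k=\epsilon\tilde q\}$ near $a$.

If $\tilde q(a)\ne0$ for $c=c^0$, we replace $y_1$ by $y_1/\tilde q$ and obtain (i). Otherwise $k<N$ by (G1). By (G2), $\partial\tilde q/\partial y_j(a)\ne0$ for some $j>k$, say $j=N$. We replace $y_N$ by $\tilde q$ and obtain (ii). In both cases we center the remaining coordinates at $a$ and shrink the neighborhood. ∎

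Let $h_j\in Pic(X)$ be the class of $\{x_j=\text{const}\}$.

**Proposition 2.3.** *Let $c^0$ be good. If $c$ is close to $c^0$ and $\epsilon\ne0$ is small, then $X_{c,\epsilon}$ is a smooth Calabi–Yau manifold, $Pic(X)=\bigoplus\mathbf Zh_j$, and*
$$\sigma_j^*h_i=h_i\quad(i\ne j),\qquad\sigma_j^*h_j=-h_j+2\sum_{i\ne j}h_i.\tag{2.4}$$

*Proof.* For small $\epsilon$, $X$ avoids any given compact subset of $(\mathbf C^*)^N$. The rest of $P$ is covered by finitely many of the neighborhoods in Lemma 2.2, and there $X$ is smooth for $\epsilon\ne0$. Adjunction and the Lefschetz theorems show that $X$ is Calabi–Yau and give $Pic(X)$.

Formula (2.4) is in [CO] for generic $X$, and we check it for ours. Let $\pi_j:X\to(\mathbf P^1)^n$ forget $x_j$. Suppose that $X\supset Z\times\mathbf P^1$, where the last factor is the $x_j$-line and $\dim Z=n-2$. Then $Z$ maps onto the product of some $n-2$ of the factors, so it meets the locus where those coordinates vanish. Since $n-2\ge1$, this produces a line in $D_c$ inside a face of dimension 3, contrary to (G3).

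Thus $\pi_j$ is a finite double cover outside a subset of codimension at least two in $X$. So $\pi_j^*\pi_{j*}=1+\sigma_j^*$ on divisors. The divisor $\{x_j=0\}$ is mapped isomorphically to a divisor of degree $(2,\dots,2)$. This gives the second formula, and the first holds because $x_i\circ\sigma_j=x_i$. ∎

**Theorem 2.4.** *Let $X$ be as in Proposition 2.3, and let $f$ be given by (0.1). Then $\lambda(f)>1$. No iterate $f^m$, $m\ge1$, preserves a saturated subsheaf $\mathcal F\subset TX$ with $0<\mathrm{rank}\,\mathcal F<n$. In particular, $f^m$ is primitive.*

*Proof.* Let $C$ be the cyclic permutation $h_1\mapsto h_2\mapsto\cdots\mapsto h_N\mapsto h_1$. By (2.4) we have $\sigma_{j+1}^*=C\sigma_j^*C^{-1}$, so
$$f^*=\sigma_1^*\cdots\sigma_N^*=(\sigma_1^*C)^N.$$
The map $\sigma_1^*C$ is the companion matrix of
$$\chi(t)=t^N-2(t^{N-1}+\cdots+t)+1.$$
Since $\chi(1)=4-2N<0$, there is a real root greater than 1, and so $\lambda(f)>1$. Further, $\chi(t)=4$ whenever $t^N=1$ and $t\ne1$. Thus $f^*$ fixes no nonzero class.

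By [Y] and [B], $X$ has a Ricci-flat metric with holonomy $SU(n)$ in any ample class $H$. By [K, Chapter V, §8], $TX$ is therefore $H$-stable. So every subsheaf $\mathcal G\subset TX$ of intermediate rank has $c_1(\mathcal G)\cdot H^{n-1}<0$.

Suppose that $f^m$ preserves $\mathcal F$. Let $\mathcal F_i$ be the saturated subsheaf obtained by pulling back $\mathcal F$ under $f^i$. Since $f$ is an isomorphism in codimension one, $c_1(\mathcal F_i)=f^{*i}c_1(\mathcal F)$. The class $\sum_{i=0}^{m-1}c_1(\mathcal F_i)$ is fixed by $f^*$, so it is zero. But each of its terms has negative $H$-degree, which is a contradiction. The last assertion follows by taking $\mathcal F$ to be the tangent sheaf to the fibers of an invariant fibration. ∎

**§3. The maps near the torus-fixed points.** Fix a good $c^0$ with $c^0_v=e^{2\pi i\beta^0_v}$, where $\beta^0\in\mathbf R^V$. In this section $c$ is close to $c^0$, and all neighborhoods of the points $o_v$ are independent of $c$. Near $o_v$ we let $\log q_v$ be the branch which is close to $2\pi i\beta_v^0$.

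**Lemma 3.1.** *Let $v'$ be obtained from $v$ by changing the $j$th sign. Then $\sigma_j$ maps a neighborhood of $o_v$ in $P$ biholomorphically to a neighborhood of $o_{v'}$. In the two charts it is given by*
$$y_i'=y_i\quad(i\ne j),\qquad y_j'=y_j\,\frac{q_{v'}\circ\sigma_j}{q_v}.\tag{3.1}$$

*Proof.* By (2.3), $y_j'=y_j\,a_j^-/a_j^+$ if $v_j=1$, and $y_j'=y_j\,a_j^+/a_j^-$ if $v_j=-1$. We multiply the numerator and the denominator by $\prod_{i\ne j}y_i$. In both cases we find
$$y_j'=y_j\,\frac{q_{v'}|_{y_j'=0}}{q_v|_{y_j=0}}.$$
The quotient is holomorphic near the origin, where it equals $c_{v'}/c_v\ne0$. So $\sigma_j$ is a local biholomorphism. Now $Q\circ\sigma_j=Q$ means that
$$\frac{q_{v'}\circ\sigma_j}{y_1'\cdots y_N'}=\frac{q_v}{y_1\cdots y_N},$$
and this is (3.1). ∎

Near $o_v$ we introduce the coordinates
$$z_i=y_i\quad(1\le i\le n),\qquad z_N=y_N/q_v(y).$$
For small $r$, we let $\Delta_v(r)$ be the polydisk $\{|z_j|<r,\ 1\le j\le N\}$. By (2.1) and (2.2), on $\Delta_v(r)$ we have
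$$X=\{z_1\cdots z_N=\epsilon\},\qquad\Omega=\pm\,\psi_v\,d\log z_1\wedge\cdots\wedge d\log z_n,\tag{3.2}$$
where $\psi_v=(1-y_N\,\partial\log q_v/\partial y_N)^{-1}$. This function is holomorphic in $(z,c)$, and $\psi_v(0)=1$.

Thus $z_1,\dots,z_n$ identify $X\cap\Delta_v(r)$ with a Reinhardt domain whose logarithmic image is a simplex. This domain does not depend on $c$. It retracts onto the torus
$$T_v=X\cap\{|z_1|=\cdots=|z_N|=|\epsilon|^{1/N}\}.$$
For $\phi$ holomorphic near $o_v$ and $\epsilon$ small, we define the average
$$\langle\phi\rangle_v=\int_{T_v}\phi\,\Omega\ \Big/\int_{T_v}\Omega.$$

**Lemma 3.2.** *If $\phi$ is holomorphic in $(z,c)$, then $\langle\phi\rangle_v$ extends to a holomorphic function of $(c,\epsilon)$ near $(c^0,0)$. Its value at $\epsilon=0$ is $\phi(o_v)$. If $v'$ is as in Lemma 3.1 and $\phi$ is holomorphic near $o_{v'}$, then $\langle\phi\circ\sigma_j\rangle_v=\langle\phi\rangle_{v'}$.*

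*Proof.* On $X$, the monomial $z^a$ equals $\epsilon^{a_N}\prod_{i\le n}z_i^{a_i-a_N}$. So, up to a fixed constant factor, $\int_{T_v}\phi\,\Omega=\sum_m b_m\epsilon^m$, where $b_m$ is the Taylor coefficient of $(z_1\cdots z_N)^m$ in $\phi\psi_v$. The same formula with $\phi=1$ has constant term 1. This proves the first two statements.

By (3.1), $\sigma_j$ multiplies each coordinate $z_i$ by the exponential of a holomorphic function. So $\sigma_j(T_v)$ is homologous to $T_{v'}$ in $X\cap\Delta_{v'}(r)$. Since $\sigma_j^*\Omega=-\Omega$, the numerator and the denominator of the average change by the same sign. ∎

We now define
$$\ell_v(c,\epsilon)=\frac1{2\pi i}\,\langle\log q_v\rangle_v,\qquad\ell=(\ell_v)_{v\in V}.\tag{3.3}$$
By Lemma 3.2, $\ell_v(c,0)=\frac1{2\pi i}\log c_v$. The inverse function theorem then shows that $(c',\epsilon,\ell)$ is a system of holomorphic coordinates on the parameter space near $(c^0,0)$. The center has coordinates $((c^0)',0,\beta^0)$.

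**Proposition 3.3.** *Let $g$ be an even word, and let $v\in V$. Then $g$ is biholomorphic near $o_v$, it fixes $o_v$, and it preserves $\Omega$. There is a $\mathbf C^n$-valued function $D$, holomorphic in $(z,c)$, such that*
$$z_i\circ g=z_i\,e^{2\pi iD_i}\quad(1\le i\le n),\qquad\langle D\rangle_v=M_{g,v}\,\ell.\tag{3.4}$$

*Proof.* Let $v_0,\dots,v_L$ be the path in (0.2), and put $g^{(m)}=\sigma_{j_m}\circ\cdots\circ\sigma_{j_1}$. By Lemma 3.1, $g^{(m)}$ is a local biholomorphism taking $o_v$ to $o_{v_m}$. The first formula in (3.4) holds with
$$2\pi iD_i=\sum_{m:\ j_m=i}\bigl(\log q_{v_m}\circ g^{(m)}-\log q_{v_{m-1}}\circ g^{(m-1)}\bigr).$$
By Lemma 3.2, $\langle\log q_{v_m}\circ g^{(m)}\rangle_v=2\pi i\,\ell_{v_m}$. This gives the second formula. Finally, $g^*\Omega=\Omega$ because $L$ is even. ∎

The second formula in (3.4) is exact, not merely asymptotic as $\epsilon\to0$. So making $\ell$ real makes the mean displacement of every even word real at every vertex.

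**§4. Linearization.** We keep $c^0$ and $\beta^0$ as in §3.

**Theorem 4.1.** *Let $g$ be an even word, and let $v\in V$ be such that $M_{g,v}$ is onto. Fix $\gamma$ and $\tau$. For every sufficiently small $r>0$ there is a neighborhood $\mathcal W$ of $((c^0)',0,\beta^0)$ with the following property. Suppose that*
$$(c',\epsilon,\ell)\in\mathcal W,\qquad\epsilon\ne0,\qquad\ell\in\mathbf R^V,\qquad\alpha:=M_{g,v}\,\ell\in DC(\gamma,\tau).$$
*Then $g$ has a Herman ring $U\subset X_{c,\epsilon}$ with rotation vector $\alpha$, and*
$$X\cap\Delta_v(e^{-4\pi n}r)\subset U\subset X\cap\Delta_v(r).\tag{4.1}$$

*Proof.* Choose a linear right inverse $J:\mathbf C^n\to\mathbf C^V$ of $M_{g,v}$. We embed the given parameter in the family
$$(c',\ \epsilon,\ \ell+J\mu),\qquad\mu\in\mathbf C^n,\quad|\mu|<\rho.$$
We may fix $\rho>0$, $r_0>0$ and a first neighborhood $\mathcal W$ so that Proposition 3.3 applies on $\Delta_v(r_0)$ to every member of every such family, with $D$ uniformly bounded. Let $\delta$ be given by Proposition 1.2.

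Take $r<r_0/2$, and shrink $\mathcal W$ so that $|\epsilon|^{1/N}<e^{-4\pi n}r$. Put $z_i=e^{2\pi i\theta_i}$ for $1\le i\le n$. By (3.2), $X\cap\Delta_v(r)$ becomes the domain $A_0$ over a simplex $B$, and $B$ does not depend on $\mu$. Moving $\mathrm{Im}\,\theta$ by at most 2 changes each of $|z_1|,\dots,|z_N|$ by a factor of at most $e^{4\pi n}$. So
$$X\cap\Delta_v(e^{-4\pi n}r)\subset A_2,$$
and in particular $B_2\ne\emptyset$.

By (3.4), $\langle D\rangle_v=\alpha+\mu$. Hence the map $g$ for the parameter $\mu$ is
$$G_\mu(\theta)=\theta+\alpha+\mu+p(\theta,\mu),\qquad p=D-\langle D\rangle_v.$$
On $\Delta_v(r)$ we have $|D-D(o_v)|\le Cr$. By Lemma 3.2, $|\langle D\rangle_v-D(o_v)|\le C|\epsilon|\le Cr$. The constant $C$ does not depend on $r$ or on the parameters. So $|p|\le\delta$ if $r$ is small enough.

Proposition 1.2 now gives a value of $\mu$ and a conjugacy $K$. The map $G_\mu$ preserves the form $\Omega$ belonging to this parameter, and $\int_{T_v}p\,\Omega=0$ by the definition of $p$. By Proposition 1.3, $\mu=0$. Thus $K$ linearizes $g$ at the parameter we started with. The domain $U=K(A_1)$ is the required ring, and (4.1) follows from $A_2\subset K(A_1)\subset A_0$. ∎

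**Lemma 4.2.** *The word $f^2$ is nondegenerate.*

*Proof.* Fix $v$. For $0\le m\le N$, the point $v_m$ of the path is $v$ with its first $m$ signs changed, and $v_{N+m}=-v_m$. Put $b_m=\xi_{v_m}+\xi_{-v_m}$. Then
$$(M_{f^2,v}\,\xi)_i=b_i-b_{i-1},\qquad1\le i\le n.$$
The pairs $\{v_m,-v_m\}$, $0\le m\le n$, are disjoint. So $b_0,\dots,b_n$ take arbitrary values, and $M_{f^2,v}$ is onto. ∎

*Proof of Theorem A.* Fix $v\in V$. By Lemma 4.2 there is $\beta^0\in\mathbf R^V$ with $M_{f^2,v}\,\beta^0=\alpha$. By Lemma 2.1 there is a good $c^0$ with $c_v^0=e^{2\pi i\beta_v^0}$ at all vertices. Take the parameter with coordinates $((c^0)',\epsilon,\beta^0)$, where $\epsilon\ne0$ is small. The corresponding $c$ tends to $c^0$ as $\epsilon\to0$.

By Proposition 2.3 and Theorem 2.4, $X$ is smooth, $\lambda(f)>1$, and all iterates of $f$ are primitive. By Theorem 4.1, $f^2$ has a Herman ring $U$ with rotation vector $\alpha$. If $r$ is small, then $f$ is biholomorphic on $U$ by Lemma 3.1. So the odd iterates $f\circ f^{2m}$ are also holomorphic and normal on $U$. ∎

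**§5. The volume of the rings.** We compare the rings with the rest of $X$, using the unnormalized measure $|\Omega|^2$.

**Proposition 5.1.** *Let $c^0$ be good, and let $r>0$ be small. There is a constant $C$ such that, for $c$ close to $c^0$ and $\epsilon\ne0$ small,*
$$\mathrm{vol}\Bigl(X_{c,\epsilon}-\bigcup_{v\in V}\Delta_v(r)\Bigr)\le\frac C{\log(1/|\epsilon|)}.$$

*Proof.* Put $\Lambda=\log(1/|\epsilon|)$. By (3.2), on $X\cap\Delta_v(r)$ the measure $|\Omega|^2$ is comparable to the Haar measure of $(\mathbf C^*)^n$. The logarithmic image of this set is a simplex of size $\Lambda+N\log r$. So
$$\int_X|\Omega|^2\ge C^{-1}\Lambda^n.$$

The complement of the polydisks lies in a compact set $Y\subset P$ which does not depend on $c$ and contains none of the points $o_v$. For small $\epsilon$, $X\cap Y$ is covered by a fixed finite collection of neighborhoods from Lemma 2.2, each with $k\le n$. We estimate the mass of each.

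In case (i), $\Omega$ is a bounded multiple of
$$d\log u_2\wedge\cdots\wedge d\log u_k\wedge du_{k+1}\wedge\cdots\wedge du_N,$$
and $|\epsilon|\le|u_j|<1$ for $j\le k$. So the mass is $O(\Lambda^{k-1})$.

In case (ii), $X$ is the graph $u_N=u_1\cdots u_k/\epsilon$, and $\Omega$ is a bounded multiple of $\epsilon^{-1}du_1\wedge\cdots\wedge du_{N-1}$. The graph lies over the part of the unit polydisk where $|u_1\cdots u_k|<|\epsilon|$. This set has Lebesgue measure $O(|\epsilon|^2\Lambda^{k-1})$, so the mass is again $O(\Lambda^{k-1})$.

Thus $\int_{X\cap Y}|\Omega|^2\le C\Lambda^{n-1}$, and the Proposition follows. ∎

*Proof of Theorem B.* Let $E_\gamma$ be the set of $\beta\in\mathbf R^V$ such that $M_{g_i,v}\,\beta\in DC(\gamma,n+1)$ for all $i$ and all $v$. Each of the finitely many maps $M_{g_i,v}$ is onto. So the union of the sets $E_\gamma$ has full measure, and one of them has positive measure. Let $\beta^0$ be a density point of this $E_\gamma$, and choose a good $c^0$ with $c_v^0=e^{2\pi i\beta^0_v}$.

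Choose $r$ so small that the polydisks $\Delta_v(r)$ are disjoint and Theorem 4.1 applies to all pairs $(g_i,v)$. Let $\mathcal W$ be a polydisk about $((c^0)',0,\beta^0)$ which is contained in the resulting neighborhoods. We shrink it so that Proposition 2.3 applies, and so that the bound in Proposition 5.1, for the radius $e^{-4\pi n}r$, is less than $\eta$. Set
$$\mathcal E=\{(c',\epsilon,\ell)\in\mathcal W:\ \epsilon\ne0,\ \ell\in E_\gamma\}.$$
For a parameter in $\mathcal E$, $X$ is smooth, and each $g_i$ has a Herman ring in each of the $2^N$ polydisks. By (4.1), these rings have total volume greater than $1-\eta$.

It remains to avoid the given subvarieties. The set $\mathcal E$ has positive measure in the real submanifold $\mathcal W_{\mathbf R}=\mathcal W\cap\{\ell\in\mathbf R^V\}$. Where $\epsilon\ne0$, the map $(c,\epsilon)\mapsto X_{c,\epsilon}$ to the space of hypersurfaces is open. So a nonzero homogeneous polynomial in the coefficients of $\epsilon Q_c-1$ gives a nonzero holomorphic function on $\mathcal W$. Its restriction to $\mathcal W_{\mathbf R}$ is a nonzero real analytic function, whose zero set has measure zero. Countably many such sets cannot cover $\mathcal E$. ∎

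We end with the consequence for the whole group. Cantat and Oguiso [CO] proved that for a generic hypersurface of degree $(2,\dots,2)$ and dimension $n\ge3$, $Bir(X)$ is the free product of the $N$ groups of order two generated by the $\sigma_j$.

**Corollary 5.2.** *For every $n\ge3$ and $\eta>0$, there is a Calabi–Yau manifold $X$ of dimension $n$ such that $Bir(X)$ has a non-abelian subgroup of index $2^{n+1}$ which is generated by finitely many maps, each with a Fatou set of volume greater than $1-\eta$.*

*Proof.* The even words form a non-abelian subgroup $\Gamma$ of index $2^N$ in the free product. It is generated by finitely many words $a_1,\dots,a_t$. Concatenation of closed paths shows that
$$M_{a_if^{2m},v}=M_{a_i,v}+mM_{f^2,v}.$$
By Lemma 4.2, this map is onto for all $i$ and $v$ when $m$ is large. Thus $f^2,a_1f^{2m},\dots,a_tf^{2m}$ are nondegenerate words which generate $\Gamma$. Apply Theorem B to these words, choosing $X$ so that the theorem of [CO] holds. ∎
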